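\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathcal{F}}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\FS}{FSize}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Filling functions of products and tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We prove Young's lower bound for the filling volume of tori in a
  power of a group by a few lines of linear algebra.  We then give a
  short derivation of his results that $\FV^3$ can be inequivalent to
  $\delta^2$ and that $\delta^k$ can fail to be subrecursive for each
  $k\ge 3$.
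\end{abstract}
\maketitle

The Dehn function, which bounds the area needed to fill a loop, has two
natural analogues in higher dimensions.  The homotopical one,
$\delta^k$, fills $k$-spheres by balls, and the homological one,
$\FV^{k+1}$, fills $k$-cycles by chains.  They are equivalent for
$k\ge 3$ \cite{BBFS,Groft}, but Young \cite{Young} found groups in which
they differ for $k=2$, and Abrams, Brady, Dani, and Young \cite{ABDY}
later did the same for $k=1$.  Young's main theorem says that if a loop
$\gamma$ can only be filled using many distinct cells, then the torus
$\gamma\times\dots\times\gamma$ has large filling volume.  His proof
projects the support of a filling to each factor, chooses cohomology
classes on the projections, evaluates their cup product on the torus, and
uses a cocompact group action to count cells.  In this note, we keep his
torus and replace these steps by passing to one quotient vector space.
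The resulting inequality needs no group action and has constant $1$.
We also shorten the route to his applications: an explicit strip of
cells takes the place of a theorem of Gersten \cite{Gersten} and of an
estimate for solutions of linear systems.

We first recall the filling functions involved, following
\cite{BBFS,Young}.  Chains are always cellular.  The size of a chain
$\beta$, written $\size\beta$, is the number of cells with nonzero
coefficient, and $\|\beta\|_1$ is the sum of the absolute values of the
coefficients.  Thus $\size\beta\le\|\beta\|_1$ if $\beta$ is integral.

\begin{dfn}[Admissible maps]
  A map $f$ from a compact $k$-manifold to the $k$-skeleton of a
  CW-complex $X$ is \emph{admissible} if the preimage of the open
  $k$-cells consists of disjoint open balls, each carried
  homeomorphically onto a cell.  The number of balls is $\vol f$.  If
  the manifold is oriented, counting the balls with signs gives an
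  integral $k$-chain $\hat f$ with $\|\hat f\|_1\le\vol f$.
\end{dfn}

\begin{dfn}[Filling functions]
  For an integral $k$-cycle $\zeta$ and an admissible loop $\gamma$ in
  $X$, put
  \begin{align*}
    \FV^{k+1}_{X,\Z}(\zeta)&=\inf\{\|\beta\|_1\mid
      \beta\in C_{k+1}(X;\Z),\ \partial\beta=\zeta\},\\
    \FS_X(\gamma)&=\inf\{\size b\mid
      b\in C_2(X;\R),\ \partial b=\hat\gamma\}.
  \end{align*}
  For an admissible map $f:S^k\to X$, let $\delta^k_X(f)$ be the infimal
  volume of an admissible extension to $D^{k+1}$.  The suprema of these
  three quantities over $\|\zeta\|_1\le n$, $\vol\gamma\le n$, and
  $\vol f\le n$ are denoted by $\FV^{k+1}_{X,\Z}(n)$, $\FS_X(n)$, and
  $\delta^k_X(n)$.  Finally, $\FV^{(S^1)^k}_{X,\Z}(n)$ is the supremum of
  $\FV^{k+1}_{X,\Z}(\hat\alpha)$ over admissible maps
  $\alpha:(S^1)^k\to X$ with $\vol\alpha\le n$.
\end{dfn}

Write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some constant $C$ and
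all $n>0$, and $f\sim g$ if also $g\preceq f$.  A function is
\emph{subrecursive} if it is bounded above by a recursive function; for
nondecreasing functions, this property depends only on the $\sim$-class.

A group $G$ is $\FP^{k+1}$ if some $K(G,1)$ has finite $(k+1)$-skeleton.
Let $X$ be the universal cover of this skeleton.  As in \cite{Young}, the
filling functions of $G$ are computed in $X$, those of $G^k$ are computed
in the product complex $X^k$, and both are considered up to $\sim$.  See
\cite{AWP,Young} for independence of choices; we do not use it in the
proof below, which applies to every $X$.

The only fact we need about $X^k$ is that
$C_*(X^k;\R)=C_*(X;\R)^{\otimes k}$, with
\begin{equation}\label{eq:leibniz}
  \partial(c_1\otimes\dots\otimes c_k)=
  \sum_{i=1}^k\pm\, c_1\otimes\dots\otimes\partial c_i\otimes\dots\otimes c_k
\end{equation}
for cells $c_1,\dots,c_k$ of $X$.  The last assertion of the next theorem
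is the main theorem of \cite{Young}.

\begin{thm}\label{thm:main}
  Let $\gamma$ be an admissible loop in a CW-complex $X$, and let
  $k\ge1$.  Every $\beta\in C_{k+1}(X^k;\R)$ with
  $\partial\beta=\hat\gamma^{\otimes k}$ satisfies
  $\size\beta\ge\FS_X(\gamma)$.  Consequently,
  $$\FV^{(S^1)^k}_{X^k,\Z}(n)\ge\FS_X(n^{1/k}),$$
  and for every $\FP^{k+1}$ group $G$,
  $$\FV^{(S^1)^k}_{G^k,\Z}(n)\succeq\FS_G(n^{1/k}).$$
\end{thm}

\begin{proof}
  Consider the cells of $\beta$ which are products, in any order, of one
  $2$-cell and $k-1$ edges.  Let $S$ be the set of their $2$-dimensional
  factors, so that $|S|\le\size\beta$.  Let
  $$q:C_*(X;\R)\to V=C_1(X;\R)/\spn\{\partial\sigma\mid\sigma\in S\}$$
  be the quotient map in degree $1$ and zero in all other degrees.

  If $c_1\otimes\dots\otimes c_k$ is a cell of $\beta$, then
  $q^{\otimes k}$ kills every term of \eqref{eq:leibniz}.  Indeed, it
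  kills the $i$-th term for reasons of degree unless $c_i$ is a $2$-cell
  and the other factors are edges, and in that case $c_i\in S$, so
  $q(\partial c_i)=0$.  Hence
  $$q(\hat\gamma)^{\otimes k}=q^{\otimes k}(\partial\beta)=0.$$
  A tensor power of a nonzero vector is nonzero, so $q(\hat\gamma)=0$.
  That is, $\hat\gamma$ bounds a linear combination of the cells in $S$,
  and $\FS_X(\gamma)\le|S|\le\size\beta$.

  The map $\gamma\times\dots\times\gamma:(S^1)^k\to X^k$ is admissible,
  has volume $(\vol\gamma)^k$, and has cycle $\hat\gamma^{\otimes k}$.
  Each integral filling $\beta$ of this cycle has
  $\|\beta\|_1\ge\size\beta\ge\FS_X(\gamma)$.  Taking the supremum over
  $\vol\gamma\le n^{1/k}$ gives the remaining assertions.
\end{proof}

The obstruction here is dual to Young's: linear functionals on $V$ play
the role of his cohomology classes.  The gain comes from never forming the
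subcomplexes on which those classes live.  A related device, keeping only
the basis elements that occur in a chain and then applying the K\"unneth
formula, is used to bound the distance of product codes \cite{TZ,ZP}.

To apply the theorem, we need groups with large filling size.  Call a
group \emph{aspherical} if it comes with a finite presentation whose
$2$-complex is aspherical.  Free groups of finite rank are aspherical, and
so is any HNN-extension of an aspherical group along finitely generated
free subgroups, with its usual presentation \cite[Thm.~1B.11]{Hatcher}.
If $A\subset H$ are groups with given finite generating sets, the
distortion of $A$ in $H$ is
$$\Dist(n)=\max\{|w|_A\mid w\in A,\ |w|_H\le n\}.$$
Bounding area below by distortion is a standard technique (compare
\cite[III.$\Gamma$.6.20]{BH}), as is the use of uniqueness of fillings in
a contractible $2$-complex \cite[\S7.4]{ECHLPT}.  Together they give a
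bound on size.

\begin{lemma}\label{lem:strip}
  Let $H$ be aspherical, let $A\subset H$ be free with basis
  $a_1,\dots,a_r$, and let
  $$G=\langle H,t\mid a_ita_i^{-1}t^{-1},\ 1\le i\le r\rangle.$$
  Then $G$ is aspherical, and the universal cover $X$ of its presentation
  complex satisfies $\FS_X(2n+2)\ge\Dist(n)$.
\end{lemma}

\begin{proof}
  The group $G$ is an HNN-extension of the kind just described, so $X$ is
  a contractible $2$-complex.  Thus $\partial$ is injective on
  $C_2(X;\R)$, and every loop has exactly one filling.

  Choose $w\in A$ with $|w|_H\le n$ and $|w|_A=\Dist(n)$.  Represent $w$
  by a word $u$ of length at most $n$ in the generators of $H$, and by a
  reduced word $v$ in the $a_i$.  The loop $vtv^{-1}t^{-1}$ bounds a strip
  $c$ of $2$-cells of the form $a_ita_i^{-1}t^{-1}$, one for each edge of
  the path $v$ in the Cayley tree of $A$.  These edges are distinct and
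  $A$ embeds in $G$, so the cells are distinct and $\size c=\Dist(n)$.
  The loop $uv^{-1}$ bounds a $2$-chain $d$ made of relators of $H$.
  The filling of $utu^{-1}t^{-1}$ is therefore $c+d-td$, where $td$ is the
  translate of $d$ by $t$.  No cell of $d$ or $td$ has a $t$-edge, so no
  cell of $c$ cancels.  This loop has length at most $2n+2$ and filling
  size at least $\Dist(n)$.
\end{proof}

\begin{lemma}\label{lem:nonrec}
  For some aspherical group $G$, the function $\FS_G$ is not
  subrecursive.
\end{lemma}

\begin{proof}
  Like Young, we start from the theorem of Collins and Miller \cite{CM}
  that a group with unsolvable word problem can be obtained from a
  finitely generated free group by finitely many HNN-extensions along
  finitely generated free subgroups.  Add the stable letters one at a
  time.  All the groups obtained are aspherical, and at some step a group
  $H$ with solvable word problem has an extension $H'$ with unsolvable
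  word problem.

  Suppose that both associated subgroups had subrecursive distortion in
  $H$.  A finite search would then decide whether a given word lies in one
  of them and, if so, express it in the basis of that subgroup.  By
  Britton's lemma, this would solve the word problem in $H'$.  So one of
  the two subgroups has distortion that is not subrecursive, and we apply
  Lemma~\ref{lem:strip} to it.
\end{proof}

To pass from cycles to spheres, we use a known consequence of the Hurewicz
theorem (see \cite[Rem.~2.6(4)]{BBFS} and \cite{Groft}), whose proof we
include.

\begin{lemma}\label{lem:hurewicz}
  If $Y$ is a contractible CW-complex and $k\ge3$, then
  $\FV^{k+1}_{Y,\Z}(n)\le\delta^k_Y(n)$.
\end{lemma}

\begin{proof}
  Write a nonzero integral $k$-cycle $\zeta$ as a sum of $\|\zeta\|_1$
  oriented cells, and map that many disjoint round balls in $S^k$ to these
  cells by characteristic maps.  The skeleton $Y^{(k-1)}$ is
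  $(k-2)$-connected, and in particular simply connected, so
  $\pi_{k-1}(Y^{(k-1)})\cong H_{k-1}(Y^{(k-1)})\subset C_{k-1}(Y;\Z)$.
  In this group the boundary maps of the balls add up to
  $\partial\zeta=0$, so they extend to a map of the rest of $S^k$ into
  $Y^{(k-1)}$.  We get an admissible map $f:S^k\to Y$ with $\hat f=\zeta$
  and $\vol f=\|\zeta\|_1$.  Any admissible extension $g$ of $f$ to
  $D^{k+1}$ has $\partial\hat g=\zeta$ and $\|\hat g\|_1\le\vol g$.
\end{proof}

\begin{cor}[Young]\label{cor:nonrec}
  There is an aspherical group $G$ such that no $\FV^{k+1}_{G^k,\Z}$ with
  $k\ge1$, and no $\delta^k_{G^k}$ with $k\ge3$, is subrecursive.
\end{cor}

\begin{proof}
  Take $G$ from Lemma~\ref{lem:nonrec}, with its contractible $2$-complex
  $X$.  By Theorem~\ref{thm:main},
  $$\FV^{k+1}_{X^k,\Z}(n^k)\ge\FV^{(S^1)^k}_{X^k,\Z}(n^k)\ge\FS_X(n).$$
  For $k\ge3$, apply Lemma~\ref{lem:hurewicz} to $Y=X^k$.
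\end{proof}

Papasoglu \cite{Papasoglu} proved that every $\FP^3$ group has
subrecursive $\delta^2$.  This applies to $\Gamma=G\times G$, so the case
$k=2$ of Corollary~\ref{cor:nonrec} separates the two functions.

\begin{cor}[Young]
  Some group $\Gamma$ with a finite $K(\Gamma,1)$ has
  $\FV^3_{\Gamma,\Z}\nsim\delta^2_\Gamma$.
\end{cor}

Young also gave an example with solvable word problem, the square of
$H=\langle a,s\mid sas^{-1}=a^2\rangle$.  Lemma~\ref{lem:strip} gives a
variant with the same bounds.  Take this $H$, which is aspherical, and
$A=\langle a\rangle$, and let $G$ and $X$ be as in the lemma.  The faithful
action of $H$ on $\R$ by $a(x)=x+1$ and $s(x)=2x$ lets us decide triviality
and membership in $A$, so $G$ has solvable word problem by Britton's lemma.
Since $s^nas^{-n}=a^{2^n}$, we have $\FS_X(4n+4)\ge2^n$, and
Theorem~\ref{thm:main} yields
$$\FV^3_{G\times G,\Z}(n)\succeq2^{\sqrt n}.$$
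By \cite[Thm.~5.3]{ABBPW}, however, the square of any aspherical group
satisfies $\delta^2(n)\preceq n^2$.

The proof of Theorem~\ref{thm:main} does not depend on the factors being
equal or one-dimensional.  Let $z_i$ be a $d_i$-cycle in a complex $X_i$,
with coefficients in any field.  Forming one quotient of $C_{d_i}(X_i)$ for
each $i$ in the same way shows that if
$\partial\beta=z_1\otimes\dots\otimes z_k$, then some $z_i$ bounds a chain
of size at most $\size\beta$.

\end{document}
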